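\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ijk}{\mathrm{IJ}}

\title{An alternating Bayesian jackknife for variance estimation in hierarchical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bayesian infinitesimal jackknife estimates the sampling variance of a posterior mean from a single posterior distribution, without assuming that the model is correct. It is consistent in fixed dimension. Giordano and Broderick have argued that it is inconsistent in hierarchical models with many small groups. We prove this by finding both its limit and the true asymptotic variance in a general class of such models. Even in the normal one-way layout it can be too small by an arbitrarily large factor, or too large by a factor approaching four. We then give a replacement, an alternating sum of squared case-deletion differences, which is also computed from a single posterior. It is consistent at rate $n^{-1/2}$, although every group may have its own unknown distribution and bounded expected size. Its finite-order truncations are alternately too large and too small in the limit, and in the one-way layout none of them is consistent.
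\end{abstract}

\section{Introduction}

A posterior mean is a function of the data, and so has a sampling variance. This measures how much the reported estimate would change had different individuals been sampled. In a regular, correctly specified model of fixed dimension, the posterior variance estimates it consistently. Under misspecification it has the `sandwich' form instead (Huber, 1967; Kleijn and van der Vaart, 2012), and the infinitesimal jackknife (IJ) recovers it from the posterior draws already in hand.

Many of the models that need posterior simulation are hierarchical, with a random effect for each of many small groups. Fixed-dimensional theory does not cover them.

\subsection{Literature review: Sampling variances with many nuisance parameters}

The IJ is due to Jaeckel (1972). Its Bayesian form rests on the fact that derivatives of posterior expectations are posterior covariances, which Efron (2015) used to assess frequentist accuracy. Giordano and Broderick (2023) proved that the Bayesian IJ is consistent under misspecification in fixed dimension; see also Iba (2023). They also considered `global--local' models, in which individuals are sampled and the true random effects stay fixed. An example is a survey analyzed with an effect for each district. From a von Mises expansion they argued that the IJ is then inconsistent in general, although it may remain a useful approximation. To our knowledge, neither its limit nor a consistent replacement has been given for this setting. Treating whole clusters as the sampling units (Ji, Lee and Rabe-Hesketh, 2024; Luo and Ji, 2026) targets a different variance, in which the groups too are drawn afresh.

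Related difficulties are well understood for least squares. Leverage biases the usual sandwich estimate (Chesher and Jewitt, 1987), and the jackknife and bootstrap fail when the dimension is proportional to the sample size (El Karoui and Purdom, 2018). The corrections of Cattaneo, Jansson and Newey (2018) and Kline, Saggio and S{\o}lvsten (2020) use the linear structure of that problem.

For general statistics, Efron and Stein (1981) showed that the jackknife is biased upwards and considered a second-order correction. Alternating expansions of the variance in iterated differences were developed by Houdr\'e and P\'erez-Abreu (1995) for Poisson functionals, and by Houdr\'e (1997) and Bousquet and Houdr\'e (2019) for independent variables. Alternating series also underlie the extrapolation method of Good and Toulmin (1956). We take the alternating expansion from this literature. Our contribution is to show that, when restricted to within-group deletions from one posterior, it gives a root-$n$ consistent variance estimate.

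\subsection{Manuscript outline}

Section~\ref{sec:ij} gives the asymptotic variance of the posterior mean and the limit of the IJ. Section~\ref{sec:aj} introduces the alternating jackknife and its large-sample properties. Section~\ref{sec:ex} evaluates the limits in standard models, which establishes the inconsistency of the IJ. Section~\ref{sec:disc} discusses the scope of the results. Proofs and regularity conditions are in the Supplementary Material.

\section{The infinitesimal jackknife in global--local models}\label{sec:ij}

Let $Z_i=(g_i,Y_i)$, $i=1,\dots,n$, be independent draws from $P_0$. Here $g_i\in\{1,\dots,G\}$ is a group label, and $Y_i$ is a Euclidean vector containing the outcome and any covariates. Both $G$ and $P_0$ may depend on $n$. Write
\[
\mu_g(dy)=nP_0(g_i=g,\,Y_i\in dy),
\]
and let $m_g$ be the total mass of $\mu_g$. Thus $m_g$ is the expected size of group $g$, and $\sum_gm_g=n$. We study the regime where the $m_g$ are bounded. No relationship between the distributions in different groups is assumed.

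The working model has a global parameter $\vartheta\in\Theta\subset\mathbb R^p$ with prior density $\pi$. Given $\vartheta=\theta$, local parameters $\lambda_1,\dots,\lambda_G$ are independent with law $Q_\theta$, and observation $i$ has real-valued log-likelihood $\ell(Y_i\mid\theta,\lambda_{g_i})$. We write $\Pi_n$ for the joint posterior, $\bar\theta=E_{\Pi_n}(\vartheta)$, and $v^{\otimes2}=vv^T$. The IJ estimate of the asymptotic variance of $\sqrt n\,\bar\theta$ is
\[
\hat V_{\ijk}=n\sum_{i=1}^n(\psi_i-\bar\psi)^{\otimes2},\qquad
\psi_i=\Cov_{\Pi_n}\{\vartheta,\ell(Y_i\mid\vartheta,\lambda_{g_i})\},
\]
where $\bar\psi$ is the average of the $\psi_i$.

We represent the data in group $g$ by the counting measure $\eta_g=\sum_{i:g_i=g}\delta_{Y_i}$. For any such \emph{configuration} $\eta$, the number of points is $|\eta|$. Sums over its points or subsets respect multiplicity. Define
\[
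h_\theta(\eta)=\log\int\exp\Big\{\int\ell(y\mid\theta,\lambda)\,\eta(dy)\Big\}Q_\theta(d\lambda).
\]
Then $h_\theta(0)=0$, and the posterior density of $\vartheta$ is proportional to $\pi(\theta)\exp\{\sum_gh_\theta(\eta_g)\}$. Let $k_\theta(y,\eta)$ be the conditional posterior mean of $\ell(y\mid\theta,\lambda)$, given $\theta$ and group data $\eta$. It is the derivative of $h_\theta(\eta)$ with respect to the weight on $y$.

Population quantities are most easily written using independent Poisson processes $\xi_g$ with intensities $\mu_g$. That is, $\xi_g$ consists of a Poisson$(m_g)$ number of independent draws from $\mu_g/m_g$. Let $\theta^*$ maximize $L(\theta)=n^{-1}\sum_gE\,h_\theta(\xi_g)$, and put
\[
J=-\nabla^2L(\theta^*),\qquad s(\eta)=\nabla h_{\theta^*}(\eta),\qquad t(y,\eta)=\nabla k_{\theta^*}(y,\eta),
\]
with derivatives taken in $\theta$. Finally, define
\begin{align*}
a&=\frac1n\sum_g\Cov\{s(\xi_g),|\xi_g|\},&
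B&=\frac1n\sum_g\Var\{s(\xi_g)\}-a^{\otimes2},\\
a_{\ijk}&=\frac1n\sum_gE\sum_{y\in\xi_g}t(y,\xi_g),&
B_{\ijk}&=\frac1n\sum_gE\sum_{y\in\xi_g}t(y,\xi_g)^{\otimes2}-a_{\ijk}^{\otimes2}.
\end{align*}
All of these may vary with $n$. The term $a^{\otimes2}$ accounts for the total sample size being fixed.

\begin{theorem}\label{thm:ij}
Under Conditions RC1--RC4 in Section~\ref{app:rc} of the Supplementary Material:
\begin{enumerate}
\item[(i)] The Prokhorov distance between the law of $\sqrt n(\bar\theta-\theta^*)$ and $N(0,V)$ tends to zero, where $V=J^{-1}BJ^{-1}$.
\item[(ii)] $\hat V_{\ijk}=J^{-1}B_{\ijk}J^{-1}+O_P(n^{-1/2})$.
\end{enumerate}
In particular, $\hat V_{\ijk}-V\to0$ in probability if and only if $B_{\ijk}-B\to0$.
\end{theorem}

The IJ therefore has the correct outer factors, and any error is in the middle of the sandwich. There are two sources of error. First, $t(y,\eta)$ is a derivative, whereas removing $y$ changes the score by the finite amount $s(\eta)-s(\eta-\delta_y)$. Second, observations in a group interact through their common random effect, so $s$ is not additive. Neither discrepancy shrinks as groups are added. Section~\ref{sec:ex} shows that they do not cancel.

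\section{An alternating jackknife for model-robust variance estimation}\label{sec:aj}

To estimate $B$ we need the squared mean score of each group. Each $\mu_g$ is unknown and is seen only through a few observations, so it cannot be estimated consistently. An exactly unbiased estimate for each group is enough, however, because the errors then average out.

For a subset $C$ of the points of $\eta$, and $K\in\{1,2,\dots,\infty\}$, let
\[
D_Cs(\eta)=\sum_{A\subset C}(-1)^{|A|}s(\eta\setminus A),\qquad
v_K(\eta)=\sum_{\substack{C\subset\eta\\1\le|C|\le K}}(-1)^{|C|+1}\{D_Cs(\eta)\}^{\otimes2}.
\]
These sums are finite even when $K=\infty$. With $b$ the envelope in RC2, call a function $\varphi$ of configurations \emph{regular} if each of its entries is bounded in absolute value by $\kappa_1^{|\eta|}\sum_{y\in\eta}b(y)^2$, for some constant $\kappa_1\geq1$ independent of $n$.

\begin{proposition}\label{prop:unb}
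Assume RC2. If $\xi$ is a Poisson process whose intensity satisfies $\int b^2d\mu<\infty$, then $E\,v_\infty(\xi)=\Var\{s(\xi)\}$. No other regular function has this property for all finitely supported $\mu$.
\end{proposition}

The first assertion is a form of the alternating expansion cited above. To use it we do not need to evaluate $s$, $J$ or $\theta^*$. The posterior mean after deleting the observations indexed by $A$ is given by the usual reweighting formula (see Peruggia, 1997),
\[
\bar\theta_{-A}=\frac{E_{\Pi_n}(\vartheta\,w_A)}{E_{\Pi_n}(w_A)},\qquad
w_A=\exp\Big\{-\sum_{i\in A}\ell(Y_i\mid\vartheta,\lambda_{g_i})\Big\}.
\]
Let $\mathcal C_K$ be the collection of nonempty sets of at most $K$ observations that all lie in the same group. With $d_C=\sum_{A\subset C}(-1)^{|A|}\bar\theta_{-A}$, we define the \emph{alternating jackknife} of order $K$ as
\begin{equation}\label{eq:aj}
\hat V_K=n\sum_{C\in\mathcal C_K}(-1)^{|C|+1}d_C^{\otimes2}-\Big(\sum_{i=1}^nd_{\{i\}}\Big)^{\otimes2}.
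\end{equation}
Every term is a function of expectations under $\Pi_n$. Up to a factor $n/(n-1)$, $\hat V_1$ is the ordinary jackknife. The expected number of sets in $\mathcal C_\infty$ is at most $\sum_g(e^{m_g}-1)=O(n)$.

To describe the effect of truncation, put
\begin{align*}
D^j_{y_1,\dots,y_j}s(\eta)&=\sum_{A\subset\{1,\dots,j\}}(-1)^{j-|A|}s\Big(\eta+\sum_{i\in A}\delta_{y_i}\Big),\\
\Gamma_{g,j}&=\frac1{j!}\int\{E\,D^j_{y_1,\dots,y_j}s(\xi_g)\}^{\otimes2}\,\mu_g(dy_1)\cdots\mu_g(dy_j).
\end{align*}

\begin{theorem}\label{thm:aj}
Under RC1--RC4,
\[
\hat V_\infty=V+O_P(n^{-1/2}).
\]
For each finite $K$,
\[
\hat V_K=V+(-1)^{K+1}J^{-1}R_KJ^{-1}+O_P(n^{-1/2}),
\]
where
\[
R_K=\frac1n\sum_g\sum_{j>K}\binom{j-1}{K}\Gamma_{g,j}.
\]
The matrix $R_K$ is positive semidefinite, and $\|R_K\|\le C_0^K/K!$ for a constant $C_0$ independent of $n$ and $K$.
\end{theorem}

The full alternating jackknife thus attains the same rate as a sandwich estimate in fixed dimension. Odd-order truncations are asymptotically conservative and even-order truncations are anti-conservative, so consecutive orders bracket the target.

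Theorems~\ref{thm:ij} and~\ref{thm:aj} also give model-robust confidence intervals. If $V_{jj}$ is bounded away from zero, Slutsky's lemma shows that
\[
\bar\theta_j\pm z_{1-\alpha/2}\,\big\{\max(\hat V_{\infty,jj},0)/n\big\}^{1/2}
\]
covers $\theta_j^*$ with probability tending to $1-\alpha$. The maximum is needed because (\ref{eq:aj}) can fail to be positive semidefinite in finite samples.

\section{Examples}\label{sec:ex}

We now evaluate the limits in two conjugate models, and check the envelope condition in a non-conjugate one. Derivations are in Section~\ref{app:ex} of the Supplementary Material.

\subsection{The normal one-way layout}

The working model is $Y_i\sim N(\beta+\lambda_{g_i},1)$ with $\lambda_g\sim N(0,r)$. The parameter $\theta=(\beta,r)$ lies in a compact rectangle in $\mathbb R\times(0,\infty)$, with a prior satisfying RC1.

Suppose that the $G$ groups are equally likely, and that observations in group $g$ are truly $N(\nu_g,1)$. Let $\beta^*$ and $r^*$ be the mean and variance of the fixed numbers $\nu_1,\dots,\nu_G$. Assume that $n/G\to m\in(0,\infty)$, that $(\beta^*,r^*)$ converges to an interior point $(\beta_0,r_0)$, and that $G^{-1}\sum_g\nu_g^8$ is bounded. The assumptions on the $\nu_g$ hold almost surely if they were drawn once from $N(\beta_0,r_0)$. The example therefore includes a correctly specified model.

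\begin{proposition}\label{prop:normal}
Conditions RC1--RC4 hold for large $n$. Let $N\sim\mathrm{Poisson}(m)$ and $u=(1+r_0N)^{-1}$.
\begin{enumerate}
\item[(i)] For the mean parameter, $\hat V_{\ijk,11}/V_{11}$ converges in probability to
\begin{equation}\label{eq:rho}
\rho(m,r_0)=1-\frac{E\{u^2(1-u)\}+\Var(u)/r_0}{E(Nu^2)+\Var(u)/r_0}<1.
\end{equation}
For fixed $m$, $\rho\to0$ as $r_0\to\infty$. For fixed $r_0$, $1-\rho\sim1/m$ as $m\to\infty$.
\item[(ii)] Suppose half of the $\nu_g$ equal $\beta_0+\sqrt{r_0}$ and half equal $\beta_0-\sqrt{r_0}$. For the variance parameter, the probability limit of $\hat V_{\ijk,22}/V_{22}$ tends to $2(m+2)/(m+1)$ as $r_0\downarrow0$.
\item[(iii)] For every finite $K$, $\hat V_{K,11}$ is inconsistent for $V_{11}$.
\end{enumerate}
In the limits over $r_0$, the rectangle is chosen for each $r_0$ to contain $(\beta_0,r_0)$ in its interior.
\end{proposition}

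Part (i) proves inconsistency at every finite average group size. It also quantifies the suggestion of Giordano and Broderick (2023) that the IJ can remain a good approximation, since the relative error is about $1/m$ for large groups. For small groups the error is substantial. With $r_0=1$ and $m=1,2,5$, formula~(\ref{eq:rho}) gives $\rho\approx0.36,\,0.48,\,0.73$. Nominal 95\% IJ intervals then have limiting coverage of about 76\%, 82\% and 90\%.

Parts (i) and (ii) together show that the IJ can err in opposite directions for two parameters of the same fit, so no scalar adjustment repairs it. Part (iii) shows that no fixed truncation of (\ref{eq:aj}) suffices either.

\subsection{Poisson counts with gamma random effects}

Let the working model be $Y_i\sim\mathrm{Poisson}(\theta\lambda_{g_i})$, where $\lambda_g$ is gamma with known shape and rate both equal to $\omega$. The parameter $\theta$ lies in a compact subinterval of $(0,\infty)$. Take equally likely groups with $n/G\to m$, and true Poisson means $\nu_g$ whose eighth powers have bounded average. Suppose the $\nu_g$ have mean $\theta_0$, an interior point, and variance $\theta_0^2/\omega$, as the model specifies. Then
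\[
\hat V_{\ijk}/V\to\rho(m,\theta_0/\omega)<1,\qquad \hat V_\infty/V\to1
\]
in probability.

\subsection{Logistic regression with a random intercept}

Suppose a binary outcome has log odds $x^T\beta+\sigma\lambda_g$, with bounded covariates $x$, standard normal $\lambda_g$, and $\theta=(\beta,\sigma)$ in a compact convex set. The function $h_\theta$ has no closed form, but RC2 holds with $b=1$. Given a prior satisfying RC1, Theorem~\ref{thm:aj} applies to any true distribution with bounded expected group sizes that satisfies the identifiability condition RC4. Neither the link function nor the random effects distribution needs to be correct.

\section{Discussion}\label{sec:disc}

We have determined the limit of the Bayesian IJ in global--local models with small groups, and shown that it differs from the true asymptotic variance in standard examples. The variance can nevertheless be estimated at the parametric rate from a single posterior, by including within-group deletions of all orders with alternating signs.

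Three limitations should be kept in mind. First, each observation involves one local parameter, possibly a vector, so crossed random effects are not covered. Second, expected group sizes are bounded, and our constants grow exponentially with the bound. For large groups we would expect a low-order truncation to be more stable than the full sum. Third, the results concern exact posterior expectations. We have not analyzed Monte Carlo error, and case-deletion weights can be highly variable (Peruggia, 1997).

\newpage
\appendix
\begin{center}\Large Supplementary Material\end{center}

\section{Proofs of the main results}

We use two standard facts about a Poisson process $\xi$ with finite intensity $\mu$. The first is the multivariate Mecke formula (Last and Penrose, 2018, Chapter 4): for nonnegative or integrable $f$,
\begin{equation}\label{eq:mecke}
E\sum_{C\subset\xi,\,|C|=k}f(C,\xi\setminus C)=\frac1{k!}\int E\,f(\{y_1,\dots,y_k\},\xi)\,d\mu^k.
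\end{equation}
The second is the Fock space identity (Last and Penrose, 2011, Theorem 1.1): for square-integrable vector-valued $f(\xi)$,
\begin{equation}\label{eq:fock}
E\{f(\xi)^{\otimes2}\}=\sum_{j\ge0}\frac1{j!}\int\{E\,D^j_{y_1,\dots,y_j}f(\xi)\}^{\otimes2}\,d\mu^j.
\end{equation}

Below, $x\lesssim y$ means that $x$ is at most $y$ times a constant independent of $n$ and $g$. For $\kappa_1\ge1$ and $f\ge0$, singling out one observation gives
\begin{equation}\label{eq:mom}
E\Big\{\kappa_1^{|\eta_g|}\sum_{y\in\eta_g}f(y)\Big\}
=\kappa_1\Big\{1+\frac{(\kappa_1-1)m_g}{n}\Big\}^{n-1}\int f\,d\mu_g
\lesssim\int f\,d\mu_g.
\end{equation}
By (\ref{eq:mecke}), the same bound holds for any Poisson process of intensity at most $\mu_g$. Recall the envelope $\bar b$ from RC2. Since $\{\sum_{y\in\eta}b(y)\}^4\le|\eta|^3\sum_{y\in\eta}b(y)^4$, RC3 implies that for each fixed $\kappa_1$,
\begin{equation}\label{eq:four}
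\sum_gE\{\kappa_1^{|\eta_g|}\bar b(\eta_g)^4\}+\sum_gE\{\kappa_1^{|\xi_g|}\bar b(\xi_g)^4\}\lesssim n.
\end{equation}
In particular, $\max_g\bar b(\eta_g)=O_P(n^{1/4})$.

\subsection{Two lemmas}

The first lemma passes from Poisson to fixed sample size. It is a de-Poissonization argument of the usual kind; compare Penrose (2003, Chapter 2).

\begin{lemma}\label{lem:pois}
Let $\varphi$ be regular, possibly depending on $n$, and put
\[
a_\varphi=\frac1n\sum_g\int E\{\varphi(\xi_g+\delta_y)-\varphi(\xi_g)\}\,\mu_g(dy)
=\frac1n\sum_g\Cov\{\varphi(\xi_g),|\xi_g|\}.
\]
Under RC3, the data and the $\xi_g$ can be coupled so that
\[
\sum_g\varphi(\eta_g)=\sum_g\{\varphi(\xi_g)-a_\varphi(|\xi_g|-m_g)\}+o_P(\sqrt n).
\]
Consequently $n^{-1}\sum_g\varphi(\eta_g)=n^{-1}\sum_gE\varphi(\xi_g)+O_P(n^{-1/2})$, and the first term on the right is bounded.
\end{lemma}

\begin{proof}
The two expressions for $a_\varphi$ agree by (\ref{eq:mecke}). We may take $\varphi$ scalar. Write $e(\eta)=\sum_{y\in\eta}b(y)^2$ and $e_g=\int b^2d\mu_g$, so that $\sum_ge_g\lesssim n$.

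\textbf{Step 1: the coupling.} Extend $Z_1,Z_2,\dots$ to an infinite independent sequence. Put $l=n^{3/5}$. Let $N_1\sim\mathrm{Poisson}(n-l)$ and $N_2\sim\mathrm{Poisson}(l)$ be independent of each other and of the sequence. Form configurations $\zeta_g$ from the first $N_1$ observations, and $\xi_g$ from the first $N_1+N_2$. Each is a family of independent Poisson processes, with intensities $(1-l/n)\mu_g$ and $\mu_g$ respectively.

The variables $W_i=Z_{N_1+i}$ are independent draws from $P_0$, and are independent of $(N_1,N_2,\zeta)$. Let $T(j)$ be the sum of $\varphi$ over groups after $W_1,\dots,W_j$ have been added to $\zeta$. With probability tending to one, both $n-N_1$ and $N_2$ lie in $[0,2l]$. On that event,
\[
T(n-N_1)=\sum_g\varphi(\eta_g),\qquad T(N_2)=\sum_g\varphi(\xi_g).
\]

\textbf{Step 2: added observations rarely share a group.} Let $d(g,y)=\varphi(\zeta_g+\delta_y)-\varphi(\zeta_g)$. Let $\chi_g$ be the configuration that $W_1,\dots,W_{\lfloor2l\rfloor}$ form in group $g$. A group that receives at most one new point contributes nothing to $T(j)-T(0)-\sum_{i\le j}d(W_i)$. Uniformly in $j\le2l$, this difference is therefore bounded in absolute value by
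\[
U=\sum_g1\{|\chi_g|\ge2\}(2+2|\chi_g|)\,\kappa_1^{|\zeta_g|+|\chi_g|}\{e(\zeta_g)+e(\chi_g)\}.
\]
Put $\epsilon=2lM/n$. For $k\ge2$,
\[
P(|\chi_g|=k)\le\frac{\epsilon^k}{k!},\qquad
E\big[1\{|\chi_g|=k\}e(\chi_g)\big]\le\frac{2l}{n}\,e_g\,\frac{\epsilon^{k-1}}{(k-1)!}.
\]
Together with (\ref{eq:mom}) and independence, these give $EU\lesssim(l/n)^2\sum_ge_g\lesssim n^{1/5}$.

\textbf{Step 3: averaging the increments.} By regularity and (\ref{eq:mom}), $E\int d^2dP_0\lesssim1$. The same bound holds with $\xi$ in place of $\zeta$, so $a_\varphi$ is bounded. Put
\[
\bar d=\int d\,dP_0=\frac1n\sum_g\int d(g,y)\,\mu_g(dy).
\]
Independence across groups and the Cauchy--Schwarz inequality give $\Var(\bar d)\lesssim M/n$. Since $P(\zeta_g\ne\xi_g)\le lM/n$, Cauchy--Schwarz also gives $|E\bar d-a_\varphi|\lesssim(l/n)^{1/2}$. Hence $\bar d=a_\varphi+o_P(1)$.

There are $|N_1+N_2-n|=O_P(\sqrt n)$ indices between $n-N_1$ and $N_2$. Given $(N_1,N_2,\zeta)$, the corresponding $d(W_i)$ are independent, with mean $\bar d$ and variance at most $\int d^2dP_0=O_P(1)$. Thus
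\[
T(N_2)-T(n-N_1)=(N_1+N_2-n)\,a_\varphi+o_P(\sqrt n),
\]
which is the first claim. The last claim follows because (\ref{eq:mom}) gives $\sum_gE|\varphi(\xi_g)|\lesssim n$ and $\sum_gE\varphi(\xi_g)^2\lesssim n$.
\end{proof}

The second lemma is a Laplace approximation that is uniform over perturbations of the log posterior.

\begin{lemma}\label{lem:lap}
Under RC1--RC4,
\begin{equation}\label{eq:lin}
\bar\theta-\theta^*=J^{-1}\frac1n\sum_gs(\eta_g)+O_P(n^{-1}).
\end{equation}
Moreover, there are random variables $X_n=O_P(1)$ such that the following holds with probability tending to one. Let $f$ be any $C^2$ function on $\Theta$ whose first and second partial derivatives are bounded by some $\gamma\in[1,\sqrt n]$. Let $\Pi_n^f$ be the posterior of $\vartheta$ reweighted by $e^{f}$. Then both
\[
n\,\Cov_{\Pi_n}\{\vartheta,f(\vartheta)\}\qquad\text{and}\qquad n\{E_{\Pi_n^f}(\vartheta)-\bar\theta\}
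\]
are within $X_n\gamma^2n^{-1/2}$ of $J^{-1}\nabla f(\theta^*)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the marginal likelihood.} Put $H(\theta)=n^{-1}\sum_gh_\theta(\eta_g)$. By RC2--RC4, $L$ can be differentiated under the expectation, $\nabla L(\theta^*)=0$, and $J$ is bounded with $J\succeq2cI$. Lemma~\ref{lem:pois} gives
\[
\nabla H(\theta^*)=O_P(n^{-1/2}),\qquad \nabla^2H(\theta^*)=-J+O_P(n^{-1/2}).
\]
Applied to $\bar b$, it shows that the derivatives of $H$ up to order three are bounded by a fixed constant, with probability tending to one. Applied at the points of a finite net of $\Theta$, it then gives $\sup_\Theta|H-L|=o_P(1)$.

There is therefore a fixed $\delta>0$ such that, with probability tending to one, $-\nabla^2H\succeq cI$ on the ball of radius $\delta$ about $\theta^*$, and $H\le H(\theta^*)-c\delta^2/2$ outside it. The maximizer $\hat\theta$ of $H$ lies in this ball. Strong concavity gives $\|\hat\theta-\theta^*\|\le2\|\nabla H(\theta^*)\|/c$, so $\hat\theta$ is interior with probability tending to one. Taylor expansion yields
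\begin{equation}\label{eq:mle}
\hat\theta-\theta^*=J^{-1}\nabla H(\theta^*)+O_P(n^{-1}),\qquad
\hat J:=-\nabla^2H(\hat\theta)=J+O_P(n^{-1/2}).
\end{equation}
Because $\Theta$ is bounded, we also have $H(\theta)\le H(\hat\theta)-c_1\|\theta-\hat\theta\|^2$ throughout $\Theta$, for a fixed $c_1>0$. We work on the event where these bounds on $H$ hold and $\|\hat\theta-\theta^*\|\le c/2$.

\textbf{Step 2: posterior moments.} Fix $\tau\in[0,1]$ and put $x=\sqrt n(\theta-\hat\theta)$. Under $\Pi_n^{\tau f}$, the density of $x$ is proportional to
\[
q(x)=1\{\theta\in\Theta\}\,\frac{\pi(\theta)}{\pi(\hat\theta)}
\exp\big[n\{H(\theta)-H(\hat\theta)\}+\tau\{f(\theta)-f(\hat\theta)\}\big].
\]
Let $q_0(x)=\exp(-x^T\hat Jx/2)$. Since $\gamma\le\sqrt n$, both $q$ and $q_0$ are $\lesssim e^{-c_2\|x\|^2}$ for a fixed $c_2>0$. For large $n$, both are bounded below by a positive constant on the unit ball.

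When $\theta\in\Theta$, Taylor's theorem gives $|\log q-\log q_0|\lesssim(\|x\|^3+\gamma\|x\|)/\sqrt n$. When $\theta\notin\Theta$, we have $\|x\|\ge c\sqrt n/2$. In either case,
\[
|q(x)-q_0(x)|\lesssim\gamma n^{-1/2}(\|x\|+\|x\|^3)e^{-c_2\|x\|^2}.
\]
It follows that under $\Pi_n^{\tau f}$, uniformly in $f$ and $\tau$,
\[
\|Ex\|\lesssim\gamma n^{-1/2},\qquad
\|\Var(x)-\hat J^{-1}\|\lesssim\gamma n^{-1/2},\qquad
E\|x\|^3\lesssim1.
\]
Taking $f=0$ and $\gamma=1$ gives $\bar\theta-\hat\theta=O_P(n^{-1})$. With (\ref{eq:mle}), this proves (\ref{eq:lin}).

\textbf{Step 3: covariances.} We have $f(\theta)=f(\hat\theta)+n^{-1/2}x^T\nabla f(\hat\theta)+O(\gamma\|x\|^2/n)$. Step 2 therefore gives
\[
n\,\Cov_{\Pi_n^{\tau f}}\{\vartheta,f(\vartheta)\}=\hat J^{-1}\nabla f(\hat\theta)+O(\gamma^2n^{-1/2}).
\]
By (\ref{eq:mle}), replacing $\hat J^{-1}\nabla f(\hat\theta)$ with $J^{-1}\nabla f(\theta^*)$ costs $\gamma\,O_P(n^{-1/2})$, where the random factor does not depend on $f$. The case $\tau=0$ is the assertion about the covariance. The covariance under $\Pi_n^{\tau f}$ is the derivative of $E_{\Pi_n^{\tau f}}(\vartheta)$ in $\tau$, so integrating over $[0,1]$ gives the other assertion.
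\end{proof}

\subsection{Proof of Theorem~\ref{thm:ij}}

(i) By (\ref{eq:lin}) and Lemma~\ref{lem:pois},
\[
\sqrt n(\bar\theta-\theta^*)=J^{-1}n^{-1/2}\sum_g\{s(\xi_g)-a(|\xi_g|-m_g)\}+o_P(1).
\]
The summands are independent. Their means sum to $n\nabla L(\theta^*)=0$, and their variances sum to
\[
\sum_g\Var\{s(\xi_g)\}-2na^{\otimes2}+na^{\otimes2}=nB.
\]
Their fourth central moments sum to $O(n)$, by (\ref{eq:four}). The matrices $B$, $J$ and $J^{-1}$ are bounded, so every subsequence has a further subsequence along which they converge. Lyapunov's theorem along these subsequences proves the claim.

(ii) Conditioning on $\vartheta$ shows that $\psi_i=\Cov_{\Pi_n}\{\vartheta,k_\vartheta(Y_i,\eta_{g_i})\}$. Since $\max_g\bar b(\eta_g)=O_P(n^{1/4})$, Lemma~\ref{lem:lap} applies to all $i$ at once, with probability tending to one. It gives
\[
\|n\psi_i-J^{-1}t(Y_i,\eta_{g_i})\|\le X_n\bar b(\eta_{g_i})^2n^{-1/2}.
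\]
Now $\hat V_{\ijk}$ is the empirical covariance matrix of the vectors $n\psi_i$. By (\ref{eq:four}), replacing them with $J^{-1}t(Y_i,\eta_{g_i})$ changes their empirical first and second moments by at most
\[
O_P(n^{-1/2})\,\frac1n\sum_g|\eta_g|\,\bar b(\eta_g)^4=O_P(n^{-1/2}).
\]
The functions $\sum_{y\in\eta}t(y,\eta)$ and $\sum_{y\in\eta}t(y,\eta)^{\otimes2}$ are regular, so Lemma~\ref{lem:pois} proves (ii). The final assertion follows because $J$ and $J^{-1}$ are bounded.\qed

\subsection{Proof of Proposition~\ref{prop:unb}}

Including the empty set and expanding the squares,
\begin{align*}
s(\eta)^{\otimes2}-v_\infty(\eta)
&=\sum_{C\subset\eta}(-1)^{|C|}\{D_Cs(\eta)\}^{\otimes2}\\
&=\sum_{A,A'\subset\eta}(-1)^{|A|+|A'|}s(\eta\setminus A)\,s(\eta\setminus A')^T
\sum_{C\supset A\cup A'}(-1)^{|C|}.
\end{align*}
The inner sum vanishes unless $A\cup A'=\eta$. In that case the overall sign is $(-1)^{|A\cap A'|}$. Set $S=\eta\setminus A$, $S'=\eta\setminus A'$ and $R=A\cap A'$. Then
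\[
s(\eta)^{\otimes2}-v_\infty(\eta)=\sum_{(S,S',R)}(-1)^{|R|}s(S)\,s(S')^T,
\]
where the sum is over ordered partitions of $\eta$ into three possibly empty parts.

Let $m$ be the mass of $\mu$, and put $I_j=\int s(\delta_{y_1}+\dots+\delta_{y_j})\,d\mu^j$. Then $\sum_jI_j/j!=e^mE\,s(\xi)$. At $\eta=\xi$, the expectation of the partition sum is
\[
e^{-m}\sum_{i,j,k\ge0}\frac{I_iI_j^T(-m)^k}{i!\,j!\,k!}=\{E\,s(\xi)\}^{\otimes2}.
\]
The series converges absolutely by RC2 and $\int b^2d\mu<\infty$. This proves unbiasedness.

For uniqueness, note that $v_\infty$ is regular. Suppose $\varphi$ is regular and $E\varphi(\xi)=0$ for every $\mu=\sum_{j=1}^kc_j\delta_{y_j}$. Then $e^mE\varphi(\xi)$ is an everywhere convergent power series in $(c_1,\dots,c_k)$, with coefficients $\varphi(\sum_jn_j\delta_{y_j})/\prod_jn_j!$. It vanishes on the positive orthant, so $\varphi=0$. Apply this to the difference of two unbiased functions.\qed

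\subsection{Proof of Theorem~\ref{thm:aj}}

Deleting a subset $A$ of group $g$ reweights the posterior of $\vartheta$ by $e^f$, where $f(\theta)=h_\theta(\eta_g\setminus A)-h_\theta(\eta_g)$. Apply Lemma~\ref{lem:lap} with $\gamma=2\bar b(\eta_g)$, and take the signed sum over $A\subset C$. Terms not depending on $A$ cancel when $C$ is nonempty. With probability tending to one, we obtain
\[
\|n\,d_C-J^{-1}D_Cs(\eta_g)\|\le4X_n\,2^{|\eta_g|}\,\bar b(\eta_g)^2n^{-1/2}
\]
for all groups $g$ and all nonempty $C\subset\eta_g$ simultaneously.

Group $g$ has at most $2^{|\eta_g|}$ such subsets, and $\|D_Cs(\eta_g)\|\lesssim2^{|\eta_g|}\bar b(\eta_g)$. Using (\ref{eq:four}) with $\kappa_1=8$ gives
\[
\hat V_K=J^{-1}\bigg[\frac1n\sum_gv_K(\eta_g)
-\Big\{\frac1n\sum_g\sum_{y\in\eta_g}D_{\{y\}}s(\eta_g)\Big\}^{\otimes2}\bigg]J^{-1}+O_P(n^{-1/2}).
\]
Both functions being summed over groups are regular, including when $K=\infty$. By Lemma~\ref{lem:pois} and (\ref{eq:mecke}), the term in braces is $a+O_P(n^{-1/2})$. Hence
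\begin{equation}\label{eq:vk}
\hat V_K=J^{-1}\Big\{\frac1n\sum_gE\,v_K(\xi_g)-a^{\otimes2}\Big\}J^{-1}+O_P(n^{-1/2}).
\end{equation}
For $K=\infty$, Proposition~\ref{prop:unb} shows that the middle matrix is $B$.

For finite $K$, apply (\ref{eq:mecke}), and then (\ref{eq:fock}) with $f=D^k_{y_1,\dots,y_k}s$. This gives
\[
E\sum_{C\subset\xi_g,\,|C|=k}\{D_Cs(\xi_g)\}^{\otimes2}=\sum_{j\ge k}\binom jk\Gamma_{g,j}.
\]
Also $\Var\{s(\xi_g)\}=\sum_{j\ge1}\Gamma_{g,j}$ by (\ref{eq:fock}), and for $j\ge1$,
\[
\sum_{k=1}^K(-1)^{k+1}\binom jk=1+(-1)^{K+1}\binom{j-1}{K}.
\]
The middle matrix in (\ref{eq:vk}) is therefore $B+(-1)^{K+1}R_K$. Each $\Gamma_{g,j}$ is positive semidefinite, and hence so is $R_K$.

Finally, RC2 and (\ref{eq:mom}) give
\[
\|E\,D^j_{y_1,\dots,y_j}s(\xi_g)\|\lesssim(2\kappa)^j\Big\{\int b\,d\mu_g+\sum_{i=1}^jb(y_i)\Big\}.
\]
Since $m_g\le M$, it follows that $\|\Gamma_{g,j}\|\le(C_1^j/j!)\int b^2d\mu_g$ for a constant $C_1$. Summing over $g$ and $j>K$, and using $\binom{j-1}K\le2^j$, gives the stated bound on $R_K$.\qed

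\section{Regularity conditions}\label{app:rc}

The working model, the function $b$ and the constants below do not depend on $n$.

\begin{description}
\item[RC1 (Prior).] The set $\Theta\subset\mathbb R^p$ is compact and convex, and $\log\pi$ is Lipschitz on $\Theta$.

\item[RC2 (Smoothness).] There are $\kappa\ge1$ and a measurable $b\ge1$ with the following property. For every configuration $\eta$ and $y\in\eta$, the functions $h_\theta(\eta)$ and $k_\theta(y,\eta)$ are three times continuously differentiable in $\theta$. They and their partial derivatives up to order three are bounded in absolute value on $\Theta$ by
\[
\bar b(\eta)=\kappa^{|\eta|}\sum_{y\in\eta}b(y).
\]
The log-likelihood contributions are integrable under $\Pi_n$, so that the IJ is defined.

\item[RC3 (Group sizes and moments).] For some $M<\infty$, we have $\max_gm_g\le M$ and $E\,b(Y_1)^4\le M$.

\item[RC4 (Identifiability).] For some $c>0$, the ball of radius $c$ about $\theta^*$ lies in $\Theta$, and $L(\theta)\le L(\theta^*)-c\|\theta-\theta^*\|^2$ for all $\theta\in\Theta$.
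\end{description}

Condition RC2 allows derivatives to grow exponentially with group size. Condition RC4 requires information about the global parameter to grow linearly in $n$. None of the conditions asks the posterior of a local parameter to concentrate.

\section{Proofs for the examples}\label{app:ex}

\subsection{Proof of Proposition~\ref{prop:normal}}

In this proof we write $m=n/G$; all expressions are continuous in $m$ and $r^*$. For a configuration $\eta$, put $N=|\eta|$, $S=\sum_{y\in\eta}(y-\beta)$ and $u=(1+rN)^{-1}$. Up to a term free of $\theta$,
\[
h_\theta(\eta)=-\tfrac12\sum_{y\in\eta}(y-\beta)^2+\tfrac12ruS^2+\tfrac12\log u.
\]
Also $k_\theta(y,\eta)=-\frac12\{(y-\beta-ruS)^2+ru\}$ plus a constant. Thus RC2 and RC3 hold with $b(y)=1+y^2$.

Take expectations and average over groups. With $N\sim\mathrm{Poisson}(m)$ and $x=(1+r^*N)u$,
\[
L(\beta^*,r^*)-L(\beta,r)=\frac1{2m}E\{Nu(\beta-\beta^*)^2+x-1-\log x\}.
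\]
The integrand is nonnegative, and the event $N=1$ supplies the quadratic lower bound in RC4. Hence $\theta^*=(\beta^*,r^*)$. The expression is even in $\beta-\beta^*$, so $J$ is diagonal. By Theorem~\ref{thm:ij}, it suffices to compare the diagonal entries of $B_{\ijk}$ and $B$.

From now on evaluate at $\theta^*$, and write $r=r^*$ and $e=y-\beta^*$. Differentiation gives
\begin{align*}
s_1&=uS,&t_1&=u(e-ruS),\\
s_2&=\tfrac12(u^2S^2-Nu),&t_2&=u^2Se-ru^3S^2-\tfrac12u^2.
\end{align*}

(i) In group $g$, write $e=\delta_g+\varepsilon$, where $\delta_g=\nu_g-\beta^*$ and the errors $\varepsilon$ are standard normal. The $\delta_g$ have mean zero and mean square $r$. The first coordinates of $a$ and $a_{\ijk}$ are linear in the mean of the $\delta_g$, so they vanish. Conditioning on $N$ and using $rNu=1-u$,
\[
mB_{11}=r\Var(Nu)+E(Nu^2)=\Var(u)/r+E(Nu^2).
\]
Next, $e_i-ruS=u\delta_g+\varepsilon_i-ru\sum_j\varepsilon_j$. Given $N$, the expected sum of squares of these quantities, averaged over groups, is
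\[
rNu^2+N-2rNu+(rNu)^2=N-1+u.
\]
Hence $mB_{\ijk,11}=E\{u^2(N-1+u)\}$, which proves (\ref{eq:rho}).

As $r\to\infty$, we have $\Var(u)\to e^{-m}(1-e^{-m})$, while $mB_{\ijk,11}\le E(Nu^2)\le r^{-2}$. Thus $\rho\to0$. As $m\to\infty$, the probability that $N<m/2$ is exponentially small. It follows that $E(Nu^2)\sim(r^2m)^{-1}$, $E\{u^2(1-u)\}\sim(rm)^{-2}$ and $\Var(u)=O(m^{-3})$. Thus $1-\rho\sim1/m$.

(ii) With $\delta_g=\pm\sqrt r$, dominated convergence shows that $B_{22}$ and $B_{\ijk,22}$ are continuous at $r=0$. At that point $s_2=(S^2-N)/2$ and $t_2=Se-\frac12$. Given $N$, the variable $s_2$ has mean zero and variance $N^2/2$. Therefore $a_2=0$ and $B_{22}=(m+1)/2$.

Using $E(S^2\sum_ie_i^2\mid N)=N(N+2)$, we find
\[
E\Big(\sum_yt_2\,\Big|\,N\Big)=\frac N2,\qquad
E\Big(\sum_yt_2^2\,\Big|\,N\Big)=N^2+\frac{5N}4.
\]
Hence $a_{\ijk,2}=\frac12$ and $B_{\ijk,22}=m+\frac94-\frac14=m+2$. The ratio is $2(m+2)/(m+1)$.

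(iii) Regard $u$ as a function of $N$, and let $\Delta$ be the forward difference operator. Then
\[
D^j_{y_1,\dots,y_j}s_1=S\,\Delta^ju(N)+(e_1+\dots+e_j)\,\Delta^{j-1}u(N+1).
\]
Under the normalized measure $(\mu_g/m)^j$, the sum $e_1+\dots+e_j$ has variance $j$. Therefore
\[
(\Gamma_{g,j})_{11}\ge\frac{m^j}{(j-1)!}\{E\,\Delta^{j-1}u(N+1)\}^2.
\]
The right side is positive, because $\Delta^ku(N)=(-r)^kk!\prod_{i=0}^ku(N+i)$ has constant nonzero sign. Taking $j=K+1$ shows that $(R_K)_{11}$ is bounded away from zero. Since $J$ is diagonal and bounded, Theorem~\ref{thm:aj} gives the claim.\qed

\subsection{Results in Section 4.2}

Here $r=\theta/\omega$, $u=(1+rN)^{-1}$ and $S=\sum_{y\in\eta}(y-\theta)$. Integrating out the gamma variable gives
\[
\nabla h_\theta(\eta)=\frac{\sum_yy}{\theta}-\frac{N(\omega+\sum_yy)}{\omega+N\theta}=\frac{uS}{\theta},
\qquad
\nabla k_\theta(y,\eta)=\frac{u(y-\theta-ruS)}{\theta}.
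\]
The parts of $h$ and $k$ that are free of $\theta$ grow at most quadratically in the counts. So RC2 and RC3 hold with $b(y)=1+y^2$. Also $\nabla L(\theta)=(\theta_0-\theta)E(Nu)/(m\theta)$, which gives RC4 with $\theta^*=\theta_0$.

At $\theta_0$, the average within-group variance is $\theta_0$ and the between-group variance is $r\theta_0$. The calculation in Proposition~\ref{prop:normal}(i) uses only these two moments. Both $B$ and $B_{\ijk}$ thus equal their normal counterparts divided by $\theta_0$, and their ratio is $\rho(m,\theta_0/\omega)$. The claims follow from Theorems~\ref{thm:ij} and~\ref{thm:aj}.

\subsection{Results in Section 4.3}

The logistic log-likelihood and its $\theta$-derivatives up to order three are bounded by a polynomial in $|\lambda|$, uniformly in the data and in $\theta\in\Theta$. Given $(\theta,\eta)$, the density of $\lambda$ is proportional to $\exp\{-\lambda^2/2+f(\lambda)\}$, where $|f'|\le|\sigma|\,|\eta|$. Integration by parts gives, for $j\ge1$,
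\[
E\lambda^{2j}\le(2j-1)E\lambda^{2j-2}+|\sigma|\,|\eta|\,E|\lambda|^{2j-1}.
\]
By H\"older's inequality, $E\lambda^{2j}\lesssim(1+|\eta|)^{2j}$ for each fixed $j$.

The derivatives of $h_\theta$, and $k_\theta$ together with its derivatives, are polynomials in conditional expectations of products of the log-likelihood terms and their derivatives. They are therefore bounded by a polynomial in $|\eta|$. Finally, $0\le-h_\theta(\eta)\lesssim|\eta|$ by Jensen's inequality. This proves RC2 with $b=1$ and $\kappa$ sufficiently large.

\end{document}
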